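\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,float}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\p}[1]{{\mathbb P^{#1}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\sHom}{\mathcal H\mathit{om}}
\newcommand{\sExt}{\mathcal E\mathit{xt}}

\title[Quantum numbers of instanton bundles]{The quantum numbers of instanton bundles\\ on Fano threefolds}
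\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every Fano threefold carries $\mu$--stable non--ordinary instanton bundles of each quantum number allowed by the bound of Antonelli, Casnati and Genc. We also find all the quantum numbers of indecomposable ordinary instanton bundles on every Fano threefold of index $1$ and Picard number at least $2$. If $g$ is the genus, they are the integers $k\ge g/2+1$, with thirteen exceptions occurring in twelve deformation families.
\end{abstract}
\maketitle

\section{Introduction}
A {\sl Fano threefold} is a smooth complex projective threefold $X$ with $-K_X$ ample. We write $-K_X=i_Xh$, where $h\in\Pic(X)$ is primitive and $i_X\ge1$ is the {\sl index}, and we denote by $\varrho_X$ the Picard number. If $i_X=1$, the {\sl genus} $g$ is defined by $h^3=2g-2$. Slopes are computed with respect to $h$. The following notion, which generalizes mathematical instantons on $\p3$, is due to Antonelli, Casnati and Genc \cite{ACG}.

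\begin{definition}
Let $X$ be a Fano threefold, $\varepsilon\in\{0,1\}$ and $q:=\lfloor(i_X+1-\varepsilon)/2\rfloor$.

An instanton bundle is a $\mu$--semistable rank $2$ bundle $\cE$ with $c_1(\cE)=-\varepsilon h$ and $h^0(\cE)=h^1(\cE(-qh))=0$. Its quantum number is $k:=c_2(\cE)h$. It is even or odd according to the parity of $\varepsilon$. It is ordinary if $i_X-\varepsilon$ is even, and non--ordinary otherwise.
\end{definition}

We say that $\cE$ is {\sl earnest} if $h^1(\cE(-qh-D))=0$ for all smooth integral divisors $D$. We say that it is {\sl generically trivial} if it restricts to $\cO_{\p1}\oplus\cO_{\p1}(-\varepsilon)$ on the general member of each component of the Hilbert scheme of lines.

By \cite[Theorem 1.4]{ACG}, an indecomposable non--ordinary instanton bundle has even $k$, and
\begin{equation}\label{Bound}
k\ge\begin{cases}4&\text{if $i_X=1$, or if $i_X=2$ and $h^3\ge6$,}\\ 2&\text{otherwise.}\end{cases}
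\end{equation}
Theorems 1.5 and 1.6 of \cite{ACG} realize all these values when $h$ is very ample and either $i_X\ge2$, or $i_X=\varrho_X=1$ and $X$ has a line with normal bundle $\cO_{\p1}\oplus\cO_{\p1}(-1)$. For $i_X=\varrho_X=1$ and very ample $h$, the value $k=4$ was obtained earlier in \cite{BF1}. The case $i_X=1$, $\varrho_X\ge2$, which accounts for $85$ of the $105$ deformation families, is left open in \cite{ACG}. After the preliminaries of Section \ref{sGeneral}, we remove all the hypotheses on $X$ in Section \ref{sNon}.

\begin{theorem}\label{tNon}
Let $X$ be any Fano threefold.

Every even integer $k$ satisfying Inequality \eqref{Bound} is the quantum number of a $\mu$--stable, earnest, generically trivial, non--ordinary instanton bundle $\cE$ with $\Ext^2_X(\cE,\cE)=0$. If $i_X=1$, then $\cE$ can be taken $\mu$--stable for all polarizations at once.
\end{theorem}

\medbreak
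We then turn to the same question for ordinary bundles. For $\varrho_X=1$ it is studied in \cite{BF2,Fa,CF}, and for $i_X=2$, $\varrho_X\ge2$ in \cite{MMP,AM,CCGM}. Among the remaining $85$ families, those treated so far are, to our knowledge, $\p1\times\p2$ and the blow up of $\p3$ along a line \cite{CG}, and $\p1\times\bF_1$ \cite{ACG2}; see also \cite{GJ} for a variant with another polarization. We answer the question for every member of all of them. The families are numbered as in the Mori--Mukai tables \cite{MM}, with 4.13 the one added in the erratum, and $S_d$ is a del Pezzo surface of degree $d$.

\begin{theorem}\label{tOrd}
Let $X$ be a Fano threefold of genus $g$ with $i_X=1$ and $\varrho_X\ge2$.

An integer $k$ is the quantum number of an indecomposable ordinary instanton bundle on $X$ if and only if $k\ge g/2+1$ and the pair $(X,k)$ is not in Table \ref{Missing}.
\end{theorem}

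\begin{table}[H]
\centering\footnotesize\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{|c|cccccccccccc|}\hline
$X$&2.2&2.4&2.7&2.36&3.1&3.2&3.3&3.4&3.9&$\p1\times S_3$&$\p1\times S_2$&$\p1\times S_1$\\ \hline
$g$&4&6&8&32&7&8&10&10&14&10&7&4\\
$k$&3&4&5&18&5&5&6&6&8&6&5&3, 4\\ \hline
\end{tabular}
\caption{The missing quantum numbers.}\label{Missing}
\end{table}

In particular the quantum numbers need not form an interval: on the threefold 2.36 they are $17,19,20,21,\dots$. Necessity is proved in Section \ref{sBound} and sufficiency in Section \ref{sOrd}. The ordinary bundles that we construct are $\mu$--stable in $69$ families. In the other $16$, listed in Remark \ref{rStable}, we do not decide which values of $k$ are attained by $\mu$--stable bundles.

\section{General results}\label{sGeneral}
For a divisor $D$ on $X$ we set $\deg D:=Dh^2$. Lines, conics and cubics in $X$ are smooth rational curves $C$ with $hC=1,2,3$. Pull--backs are omitted from the notation. The letters $H,H_i$ stand for hyperplane classes of $\p2$, $\p3$ or the smooth quadric $Q\subseteq\p4$, and $F,F',F_i$ for classes of points of $\p1$. A {\sl del Pezzo fibration} is a surjection $X\to\p1$ with connected fibres, and its degree is the degree of a fibre. We write $V_d$, $d\le5$, for a Fano threefold with $i_X=2$, $\varrho_X=1$ and $h^3=d$.

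The class $h$ is very ample, except on $V_1$, $V_2$, the double covers of $\p3$ and $Q$ of genus $2$ and $3$, the families 2.1, 2.2, 2.3, and $\p1\times S_2$, $\p1\times S_1$ (see \cite[Chapter 2]{IP}). The last five have a del Pezzo fibration of degree at most $2$.

A smooth rational curve is {\sl free} if its normal bundle is globally generated. The general member of a covering family of smooth rational curves is free. A free curve has non--negative intersection with effective divisors, and its general deformation misses any given curve and is not contained in any given surface (see \cite[Section II.3]{Ko}).

We use the Serre correspondence in the following form (see \cite{Ar}). Let $Z$ be a disjoint union of $s\ge0$ smooth connected curves with $\det\cN_{Z|X}\cong\cO_Z(B-A)$. There is an exact sequence
\begin{multline}\label{seqExt}
0\to H^1(\cO_X(A-B))\to\Ext^1_X(\cI_Z(-A),\cO_X(-B))\\
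\to H^0(\cO_Z)=\bC^s\xrightarrow{\ \partial\ }H^2(\cO_X(A-B)),
\end{multline}
where $\partial$ is dual to the restriction $H^1(\omega_X(B-A))\to H^1(\omega_Z)$. In an extension
\begin{equation}\label{seqSerre}
0\longrightarrow\cO_X(-B)\longrightarrow\cE\longrightarrow\cI_Z(-A)\longrightarrow0,
\end{equation}
the sheaf $\cE$ is locally free exactly when the image of its class in $\bC^s$ has no zero coordinate.

If $i_X=1$ and $X$ is the blow up of a smooth threefold $Y$ along a smooth curve $C$, with exceptional divisor $D$, then for $M\in\Pic(Y)$
\begin{equation}\label{Blow}
\begin{gathered}
\deg M=MK_Y^2-MC,\qquad M^2h=-M^2K_Y,\qquad MDh=MC,\\
\deg D=2\chi(\cO_C)-K_YC,\qquad h^3=-K_Y^3+2K_YC-2\chi(\cO_C).
\end{gathered}
\end{equation}

\begin{lemma}\label{lSmall}
Let $X$ be a Fano threefold with $i_X=1$ and $\varrho_X\ge2$.

Apart from fibres of del Pezzo fibrations, only finitely many prime divisors $T$ satisfy $(\deg T)^2\le2h^3$.
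\end{lemma}
\begin{proof}
Effective divisors of bounded degree lie in finitely many classes, so we may assume $h^0(\cO_X(T))\ge2$. Then $T^2h\ge0$, and this number is even by Riemann--Roch. If $T^2h\ge2$, the Hodge inequality $(\deg T)^2\ge(T^2h)h^3$ forces $T^2h=2$ and $T$ to be a multiple of $h$. This is impossible because $h^3\ge4$. Hence $T^2h=0$, so $T$ is disjoint from any other member of $|T|$, and a pencil through $T$ is a del Pezzo fibration.
\end{proof}

\section{Non--ordinary instanton bundles}\label{sNon}
The idea of deforming the kernel of a surjection onto a sheaf supported on a curve comes from \cite{BF1,Fa,ACG}, and the $\Ext$ groups of such kernels on $\p3$ are analysed in \cite{JMT}. We test local freeness to first order, so that no information on the lines of $X$ is needed.

\begin{proposition}\label{pSmooth}
Let $X$ be a Fano threefold with $i_X=1$, and let $C$ be a disjoint union of smooth free rational curves $C_i$ of degrees $2m_i$. Let $\cM$ be the line bundle on $C$ of degree $m_i-1$ on $C_i$.

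The kernel $\cF$ of any surjection $\cO_X^{\oplus2}\to\cM$ is the special member of a flat family, over a smooth connected curve, whose other members are vector bundles. Moreover $\Ext^2_X(\cF,\cF)=0$.
\end{proposition}
\begin{proof}
Put $\cN:=\cN_{C|X}$, so that $\det\cN\cong\cM^2$. Local endomorphisms of $\cF$ are the local endomorphisms of $\cF^{\vee\vee}=\cO_X^{\oplus2}$ which preserve the kernel $\cM^{-1}$ of $\cO_C^{\oplus2}\to\cM$. Thus $\sHom(\cF,\cF)$ is the kernel of a surjection $\cO_X^{\oplus4}\to\cM^2$, whence $H^2(\sHom(\cF,\cF))=0$.

Locally $\cF\cong\cI_C\oplus\cO_X$, so $\cF$ has homological dimension $1$, and $\sExt^1(\cF,\cO_X)\cong\cM^{-1}\otimes\det\cN\cong\cM$. Therefore $\sExt^1(\cF,\cF)\cong\cM\otimes\cF$. Tensoring the sequence $0\to\cN^\vee\otimes\cM\to\cF|_C\to\cM^{-1}\to0$ by $\cM$ gives
\[
0\longrightarrow\cN\longrightarrow\sExt^1(\cF,\cF)\longrightarrow\cO_C\longrightarrow0.
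\]
Since $h^1(\cN)=h^1(\cO_C)=0$, the local--to--global spectral sequence shows that $\Ext^2_X(\cF,\cF)=0$ and that some $e\in\Ext^1_X(\cF,\cF)$ maps to $1\in H^0(\cO_C)$. The stack of coherent sheaves is smooth at $\cF$. Hence $e$ is the Kodaira--Spencer class of a flat family $\mathfrak F$ over a smooth connected pointed curve $(U,0)$, with local parameter $t$.

Let $x=y=0$ be equations of $C$ near a point $z\in C$. There $\cF$ is the cokernel of $(x,y,0)\colon\cO_X\to\cO_X^{\oplus3}$, and $\sExt^1(\cF,\cF)\cong\cO_C^{\oplus3}\to\cO_C$ is the third projection, up to a unit. By flatness, near $(z,0)$ the sheaf $\mathfrak F$ is the cokernel of a map $(x+ta,\,y+tb,\,tc)$, and $c$ is a unit by the choice of $e$. This map vanishes only on $C\times\{0\}$. So the remaining points where $\mathfrak F$ is not locally free form a closed set disjoint from $X\times\{0\}$. It suffices to remove its image from $U$.
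\end{proof}

\begin{lemma}\label{lCurves}
Let $X$ be a Fano threefold with $i_X=1$.

Either $X$ contains a free conic, or it contains smooth free rational curves of degrees $4$ and $6$.
\end{lemma}
\begin{proof}
A Fano threefold is covered by rational curves of anticanonical degree $2$, unless it is $\p3$, $Q$ or the blow up of $\p3$ along a smooth plane curve. This combines theorems of Cho--Miyaoka--Shepherd-Barron, Miyaoka and Casagrande--Druel: see \cite[Theorems 1.1, 1.2 and 1.4]{CD}. On such a blow up we take the strict transforms of a general line and of a general conic meeting the centre twice.

In the other cases we are done if $h$ is very ample. If $h$ is not very ample and $\varrho_X\ge2$, we take a conic of self--intersection $0$ in a smooth fibre of a del Pezzo fibration of degree at most $2$.

It remains to consider the double covers of $\p3$ and $Q$ of genus $2$ and $3$. Here one can quote \cite[Theorem 1.1]{BJ}, which gives very free rational curves of each degree $\ge4$, or argue as follows. A general $x\in X$ lies on no rational curve of degree $1$, and those of degree $2$ through $x$ have free normalization and are smooth at $x$. So their number is finite and equals the genus $0$, degree $2$ Gromov--Witten invariant of a point. This is the coefficient of $t^2$ in the quantum period, which by \cite{CCGK} is respectively
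\[
e^{-120t}\sum_{d\ge0}\frac{(6d)!}{(d!)^4(3d)!}t^d,\qquad e^{-24t}\sum_{d\ge0}\frac{(4d)!}{(d!)^5}t^d.
\]
We find $34380$ and $972$ curves. A singular one cannot map birationally onto a smooth conic, so it is the preimage of a line through the image $y$ of $x$.

In $\p3$ such a line meets the branch sextic in at most four distinct points. It thus gives a singular point of the reduced branch curve, of degree $30$, of the projection of the sextic from $y$. There are at most $435$ such points. In $Q$ such a line is tangent to the branch divisor. The tangent lines through $y$ are finite in number, because their preimages are rational. They are cut out by a discriminant of degree $12$ on the conic of lines through $y$, so there are at most $24$. In both cases a smooth curve is left.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tNon}]
Let $i_X=1$ and fix a line in each component of the Hilbert scheme of lines. By Lemma \ref{lCurves} there is a curve $C$ of degree $k$ as in Proposition \ref{pSmooth} which misses these lines. Since $k\ge4$, either some $m_i\ge2$ or $C$ is disconnected. So we can choose a surjection $\cO_X^{\oplus2}\to\cM$ which is injective on global sections. Its kernel $\cF$ has $c_1=0$ and $c_2=C$, and it is trivial on the chosen lines.

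We have $h^0(\cF(M))=0$ unless $M$ is effective and non--zero. If $D$ is zero or an integral divisor, then $h^0(\cM(-h-D))=0$ and $h^1(\cO_X(-h-D))=h^0(\cO_D(-h))=0$, hence $h^1(\cF(-h-D))=0$. These vanishings, the vanishing of $\Ext^2$ and the triviality on the chosen lines are countably many open conditions. Therefore they hold for a very general member $\cE$ of the family in Proposition \ref{pSmooth}. Every invertible subsheaf of $\cE$ has the form $\cO_X(-M)$ with $M$ effective and non--zero, so $\cE$ is $\mu$--stable for every polarization. Thus $\cE$ has all the stated properties.

If $i_X\ge2$ and $h$ is very ample, the result is contained in \cite[Theorems 1.5, 1.8 and Propositions 7.2, 8.1]{ACG}. The construction used there also works on $V_1$ and $V_2$, as we now check. A smooth member of $|h|$ is a del Pezzo surface, and a conic of self--intersection $0$ on it is free in $X$. Let $Z$ be the union of $k/2$ general deformations of this conic. Sequence \eqref{seqSerre} with $A=0$, $B=h$ gives a bundle with $c_2(\cE)h=k$ and $h^0(\cE)=h^1(\cE(-th))=0$ for $t\ge1$. As $\varrho_X=1$, it is a $\mu$--stable earnest instanton bundle. It splits as $\cO_{\p1}\oplus\cO_{\p1}(-1)$ on lines missing $Z$, and there are such lines in every component. Finally $h^2(\cE)=h^2(\cE(h))=0$ by duality, and $h^1(\cE(h)|_Z)=h^1(\cN_{Z|X})=0$. Tensoring Sequence \eqref{seqSerre} by $\cE^\vee\cong\cE(h)$ yields $\Ext^2_X(\cE,\cE)=0$.
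\end{proof}

\section{Quantum numbers of ordinary instanton bundles}\label{sBound}
In this section $i_X=1$ and $\cE$ is an ordinary instanton bundle with quantum number $k$. Thus $\cE^\vee\cong\cE(h)$ has slope $g-1$, and all the cohomology of $\cE$ vanishes by duality. For a divisor $A$ we put
\[
n(A):=A(h-A)h=\deg A-A^2h .
\]
A saturated subsheaf $\cO_X(A)\subseteq\cE^\vee$ gives an exact sequence
\begin{equation}\label{seqSub}
0\longrightarrow\cO_X(A)\longrightarrow\cE^\vee\longrightarrow\cI_Z(h-A)\longrightarrow0,
\end{equation}
where $Z$ is empty or a locally complete intersection curve with $\omega_Z\cong\cO_Z(-2A)$. We have $\deg A\le g-1$ and $k=n(A)+hZ$.

The number $g/2+1$ comes from Mukai's inequality for simple sheaves on K3 surfaces \cite{Mu}. The difficulty in the next proof is that the restriction of $\cE$ need not be simple.

\begin{proposition}\label{pBound}
Let $h$ be very ample.

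If $\cE$ is indecomposable, then $k\ge g/2+1$.
\end{proposition}
\begin{proof}
Assume $2k\le g+1$, and let $S\in|h|$ be general. A $\mu$--semistable rank $2$ bundle on a threefold remains so on a general hyperplane section \cite[Theorem 3.1]{Ma}, so $\cE|_S$ is $\mu$--semistable. On the K3 surface $S$ we have $\chi(\cE|_S,\cE|_S)=2g+6-4k\ge4$, so $\cE|_S$ is not simple. Hence it is an extension of $\cI_{\Xi}(M_2)$ by $\cO_S(M_1)$, where $\Xi$ has finite length $w$ and $\xi:=M_1-M_2$ satisfies
\[
\xi h=0,\qquad 4w-\xi^2=4k-h^3\le4 .
\]
The class $h|_S$ is primitive by the Lefschetz theorem, so $\xi\ne0$. Then $\pm\xi$ are not effective and $h^1(\cO_S(\xi))=-\xi^2/2-2$. It follows that $\xi^2=-4$, that $w=0$, and that the extension splits.

Hyperplane sections of $S$ are $2$--connected \cite{SD}, so all the members of a Lefschetz pencil on $S$ are integral. If $\xi$ were trivial on the smooth members, its pull--back to the total space would be a multiple of the fibre, against $\xi^2=-4$. So there is a smooth $\Gamma=S\cap S'$, $S'\in|h|$, on which $\xi$ is non--trivial. The bundle $\cW$ of traceless endomorphisms of $\cE$ then satisfies $h^0(\cW|_\Gamma)=1$ and $h^0(\cW(-jh)|_\Gamma)=0$ for $j\ge1$.

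Let $S_t$ be any member of the pencil spanned by $S$ and $S'$. By descending induction $h^0(\cW(-jh)|_{S_t})=0$ for $j\ge1$, so $H^0(\cW|_{S_t})\to H^0(\cW|_\Gamma)$ is injective. Its source is non--zero for smooth $S_t$ by the above Euler characteristic, hence for all $t$. Thus it is always an isomorphism. Blow up $\Gamma$ and push $\cW$ forward to $\p1$: by Grauert's theorem the result is isomorphic to $H^0(\cW|_\Gamma)\otimes\cO_{\p1}$. Therefore the endomorphism $\operatorname{diag}(1,-1)$ of $\cE|_\Gamma$ extends to $\cE$. Its eigenvalues are constant, so $\cE$ is decomposable.
\end{proof}

\begin{lemma}\label{lFib}
Let $f\colon X\to\p1$ be a del Pezzo fibration of degree $d<g-1$, with fibre $F$.

Then $h^1(\cE(-F))=0$ and $c_2(\cE)F\ge2$. If $h-mF$ is nef for some $m>0$, then $4k\ge h^3+m(8-d)$.
\end{lemma}
\begin{proof}
The sheaves $R^if_*\cE$ have no cohomology, so $R^if_*\cE\cong\cO_{\p1}(-1)^{\oplus r_i}$. Semistability and duality give $r_0=r_2=h^0(\cE(F))=0$. Hence $h^1(\cE(-F))=0$ and $2-c_2(\cE)F=\chi(\cE|_F)=-r_1\le0$.

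Put $\Delta:=4c_2(\cE)-h^2$ and $P:=h-tF$, with $0<t<m$ rational, so that $P$ is ample. Suppose $\Delta P<0$. By Bogomolov's inequality \cite[Theorem 7.3.1]{HL}, there is a Sequence \eqref{seqSub} such that $\xi:=2A-h$ has $\xi P^2>0$. From $\Delta=4Z-\xi^2$ we get $\xi^2P>0$. The Hodge index theorem then gives $\xi PF\ge0$. So $\xi h^2=\xi P^2+2t\,\xi PF>0$, contradicting semistability. Letting $t\to m$, we obtain $4k-h^3=\Delta h\ge m\Delta F\ge m(8-d)$.
\end{proof}

\begin{lemma}\label{lConic}
Let $p\colon X\to\p2$ be a conic bundle such that $h^2=HP$ for some nef $P$.

Then $h^1(\cE(-H))=h^1(\cE(-2H))=0$.
\end{lemma}
\begin{proof}
It is enough to prove $h^0(\cE|_\Sigma)=0$ for general $\Sigma\in|H|$. Otherwise $\cE$ restricts to the general fibre as $\cO_{\p1}(j)\oplus\cO_{\p1}(-2-j)$ with $j\ge0$. The saturated image of $p^*p_*\cE\to\cE$ is then a line bundle $\cO_X(M)$. The quotient is torsion--free on $\Sigma$ and has negative degree on the general fibre, so $M|_\Sigma$ is effective. Thus $\deg M=MHP\ge0$, contradicting semistability.
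\end{proof}

\begin{lemma}\label{lSec}
Let $h$ be very ample.

If $\deg A<g-1$ and $h^1(\cE(-A))=0$, then $h^0(\cE^\vee(-A))\ge g+3-k-n(A)$.
\end{lemma}
\begin{proof}
The right--hand side is $\chi(\cE^\vee(-A)|_S)$ for general $S\in|h|$. We have $h^2(\cE^\vee(-A)|_S)=h^0(\cE(A)|_S)=0$ because $\cE|_S$ is $\mu$--semistable. All sections on $S$ lift to $X$ by hypothesis.
\end{proof}

The next three remarks collect what we need about the threefolds in Table \ref{Missing}, starting from their descriptions in \cite{MM}.

\begin{remark}\label{rSix}
The threefolds 2.2, 2.4, 2.7, 3.1, 3.3, 3.4 have a del Pezzo fibration of degree $d=2,3,4,4,5,6$ respectively, with $h-F$ nef. They contain no surface of degree at most $g-1-d=1,2,3,2,4,3$, for the following reasons.

The threefolds 2.2, 3.1, 3.4 are double covers of $\p1\times\p2$, $(\p1)^3$, $\p1\times\bF_1$, with $h=F+H$, $F_1+F_2+F_3$, $F+F'+H$, where $F'$ is the ruling of $\bF_1$. Their Picard groups are pulled back. So the effective classes are generated respectively by $F,H$, of degrees $2,4$; by the $F_i$, of degree $4$; and by $F,F',H-F'$, of degrees $6,4,4$.

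The threefolds 2.4 and 2.7 are the blow ups of $\p3$ and $Q$ along the base curve of a pencil of cubics and of quadrics, and $h=F+H$. An effective class $aH+bF$ has degree $6a+(a+3b)$, resp. $8a+2(a+2b)$. Both $a$ and the bracket are non--negative, as one sees by restricting to $F$ and by pushing forward.

The threefold 3.3 is a divisor of type $(1,1,2)$ in $\p1\times\p1\times\p2$, and $h=F_1+F_2+H$. An effective class $aF_1+bF_2+cH$ has degree $5(a+b)+8c$. Intersecting with $H^2$ and $F_1F_2$ gives $a+b\ge0$ and $c\ge0$.
\end{remark}

\begin{remark}\label{r32}
The threefold 3.2 is a conic bundle with singular fibres over $\p1\times\p1$. The tautological divisor in its description cuts out a surface $D\cong\p1\times\p1$, which is a double cover of the base. The classes $D,F_1,F_2$ form a basis of $\Pic(X)$, have degrees $2,3,6$, and restrict to $D$ with bidegrees $(-1,-1)$, $(1,0)$, $(0,2)$. Moreover $h=D+2F_1+F_2$. A prime divisor other than $D$ is effective on $D$ and on the general conic fibre, so its coordinates in this basis are non--negative.
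\end{remark}

\begin{remark}\label{rVer}
The threefold 2.36 is $\bP(\cO_{\p2}\oplus\cO_{\p2}(2))$. Let $D_0$ be the section with normal bundle $\cO_{\p2}(-2)$; the general member of $|D_0+2H|$ is a section disjoint from $D_0$. We have $h=2D_0+5H$, $\deg D_0=1$ and $\deg H=12$. A prime divisor $aD_0+cH$ other than $D_0$ has $c\ge2a\ge0$. So it lies in $|H|$ or has degree at least $24$.

The threefold 3.9 is the blow up of 2.36 along a plane quartic in a section disjoint from $D_0$. The strict transform $D_1$ of that section also has normal bundle $\cO_{\p2}(-2)$. We have $h=D_0+D_1+3H$, $\deg D_i=1$ and $\deg H=8$. A prime divisor $aD_0+bD_1+cH$ other than $D_0,D_1$ has $c\ge2a$, $c\ge2b$ and $a+b\ge0$. So its degree is at least $8$.

On 2.2, 3.9 and 2.36 the class $G:=h-H$ is nef, and $G^2$ equals $0$, $2HG$ and $4HG$ respectively. Hence Lemma \ref{lConic} applies to all three.
\end{remark}

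\begin{proof}[Proof of Theorem \ref{tOrd}: necessity]
Lemma \ref{lFib} with $m=2$ gives $k\ge d+4$ on $\p1\times S_d$. With $m=1$ it gives $k\ge3$ on 2.1, where $(g,d)=(3,1)$, and $k\ge4$ on 2.3, where $(g,d)=(5,2)$. By Proposition \ref{pBound}, it remains to exclude $k\le3$ on 2.2, and the next eight pairs of Table \ref{Missing}.

Let $X$ be as in Remark \ref{rSix}, so that $k\le d+1$. We claim that $h^0(\cE^\vee(-F))>0$. Except for 2.2, this follows from Lemmas \ref{lFib} and \ref{lSec}, because $n(F)=d$. On 2.2 we have $\cE^\vee(-F)\cong\cE(H)$, and $h^2(\cE(H))=0$ by Lemma \ref{lConic} and duality. Riemann--Roch gives $\chi(\cE(H))=3-c_2(\cE)H=3-k+c_2(\cE)F>0$, proving the claim. By Remark \ref{rSix} a non--zero section cannot vanish on a surface, so we get Sequence \eqref{seqSub} with $A=F$. Then $k-d=hZ\ge FZ=c_2(\cE)F\ge2$, a contradiction.

Let $X$ be 3.2 and $k=5$. Lemmas \ref{lFib} and \ref{lSec} give a $3$--dimensional $V\subseteq H^0(\cE^\vee(-F_1))$. The map $\wedge^2V\to H^0(\cO_X(D+F_2))\cong\bC^2$ has a kernel, so two independent sections generate a sheaf of rank $1$. We get Sequence \eqref{seqSub} with $A=F_1+T$, where $h^0(\cO_X(T))\ge2$ and $\deg T\le4$. By Remark \ref{r32} we have $T=F_1$, but $n(2F_1)=6>k$.

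Let $X$ be 3.9 and $k=8$. Lemmas \ref{lConic} and \ref{lSec} give a $3$--dimensional $V\subseteq H^0(\cE^\vee(-H))$. No divisor of degree at most $g-1-\deg H=5$ moves, so this time
\[
\wedge^2V\longrightarrow H^0(\cO_X(D_0+D_1+H))\cong H^0(\cO_{\p2}(1))
\]
is injective, hence bijective. By Cramer's rule a basis $s_i$ of $V$ satisfies $\sum x_is_i=0$, where the $x_i$ are coordinates on $\p2$. We obtain a map from the pull--back of $T_{\p2}(-1)$ to $\cE^\vee(-H)$, whose determinant has the smooth divisor $D_0+D_1$ as zero scheme. So its rank is exactly $1$ at each point of $D_0\cong\p2$. This is absurd, since $T_{\p2}$ has no line subbundle.

Let $X$ be 2.36 and $k=18$. Lemmas \ref{lConic} and \ref{lSec} give $h^0(\cE^\vee(-2H))\ge1$. By Remark \ref{rVer} we get Sequence \eqref{seqSub} with $A=2H+aD_0$, $a\ge0$. Since $n(A)=2a^2-3a+16$, the pair $(a,hZ)$ is $(0,2)$, $(1,3)$ or $(2,0)$. An integral curve of degree at most $3$ is a fibre of $X\to\p2$ or lies in $D_0$.

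If $a=2$ the sequence splits, because $h^1(\cO_X(2D_0-H))=0$. If $a=0$, then $Z$ is not a fibre because $\omega_Z\cong\cO_Z(-4H)$. Being Cohen--Macaulay of degree $2$, it is contained in the scheme $2D_0$. The resulting map $\cO_X(3H)\to\cI_Z(h-A)$ lifts to $\cE^\vee$, because $h^1(\cO_X(-H))=0$. In both cases $\cO_X(3H)\subseteq\cE^\vee$, whereas $\deg(3H)=36>g-1$.

If $a=1$, then $A$ is nef and big, so $h^1(\cE)=0$ implies $h^0(\cO_Z(-A))=0$. As $\cO_X(A)$ is trivial near $D_0$, no connected component of $Z$ is supported on $D_0$. So $Z$ is the union of a fibre and a line of $D_0$ meeting it. Then $\omega_Z$ has degree $-1$ on each component, against $\omega_Z\cong\cO_Z(-2A)$.
\end{proof}

\section{Ordinary instanton bundles when $i_X=1$ and $\varrho_X\ge2$}\label{sOrd}
As in \cite{CG,ACG2}, we apply the Serre correspondence to disjoint rational curves. In most cases we split $h$ into two classes of almost equal degree, so that only surfaces of small degree can affect stability.

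\begin{construction}\label{con}
Let $h=A+B$ with $\deg A\le\deg B$ and
\begin{equation}\label{Van}
h^1(\cO_X(-A))=h^1(\cO_X(-B))=0.
\end{equation}
By duality this holds as soon as one of $A,B$ is nef and big, or is the class of a smooth connected rational surface. We set
\[
\delta:=g-1-\deg A,\quad n:=ABh,\quad \kappa:=h^2(\cO_X(A-B))=h^1(\cO_X(-2A)).
\]
If $A$ is globally generated and $A^2\ne0$, then $\kappa=0$ by Mumford's vanishing theorem.

Let $Z$ be a disjoint union of $s\ge0$ smooth rational curves $C_i$ with $AC_i=1$. By adjunction $\det\cN_{Z|X}\cong\cO_Z(B-A)$. We consider non--split Sequences \eqref{seqSerre} with $\cE$ locally free. They give $c_1(\cE)=-h$, $h^1(\cE)=0$ and $c_2(\cE)h=n+hZ$. By Sequence \eqref{seqExt} they exist in each of the following cases.
\begin{itemize}
\item $s=0$ and $h^1(\cO_X(A-B))\neq0$.
\item $s\ge1$ and $\kappa=0$.
\item $s\ge2$, $\kappa=1$, and the linear form $\partial$ is zero or has at least two non--zero coefficients.
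\end{itemize}
The coefficient of $\partial$ at $C_i$ depends only on $C_i$. So, if $\kappa\le1$, any infinite set of disjoint lines $\ell$ with $A\ell=1$ produces all the values $c_2(\cE)h\ge n+\kappa+1$.
\end{construction}

\begin{lemma}\label{lStab}
Let $\cE$ be as in Construction \ref{con}, and let $\tau$ be the least degree of a non--zero effective divisor containing $Z$.

If $\tau\ge\delta$, then $\cE$ is an instanton bundle, and it is indecomposable unless $B-A$ is a sum of two non--zero effective classes. If $\tau>\delta>0$, then $\cE$ is $\mu$--stable.
\end{lemma}
\begin{proof}
Let $\cO_X(-M)\subseteq\cE$. If it lies in $\cO_X(-B)$, then $\deg M\ge g-1+\delta$. Otherwise $M-A$ is the class of an effective divisor containing $Z$, which is non--zero because the sequence does not split. Then $\deg M\ge g-1-\delta+\tau$. This proves the assertions on stability and semistability. If $\cE$ is a sum of line bundles, neither component of $\cO_X(-B)\to\cE$ is an isomorphism. Neither is zero, because the cokernel is torsion--free. Their zero divisors add up to $B-A$.
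\end{proof}

\begin{remark}\label{rTau}
If $\delta=0$, then $\cE$ is always an indecomposable instanton bundle. Now assume $\delta^2\le2h^3$. Suppose that $Z$ contains a general deformation of a free curve, or a general member of an infinite family of disjoint lines on an irreducible surface $R$. By Lemma \ref{lSmall}, a prime divisor of degree at most $\delta$ through this curve is $R$ or a fibre of a del Pezzo fibration contracting the curve. If $h$ is very ample, then $\deg R\ge2$ and such fibres have degree at least $3$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{tOrd}: sufficiency]
We divide the $85$ families into six groups, of $42$, $16$, $12$, $9$, $5$ and $1$ families. The descriptions are taken from \cite{MM}, including the lists of blow downs, and the invariants of the blow ups follow from Equalities \eqref{Blow}. Curves are always chosen general in their families. The inequality $\delta^2\le2h^3$ holds throughout Cases 1--4.

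\medbreak
\noindent{\it Case 1: blow ups of threefolds with even canonical class.}
In Table \ref{Even}, $X$ is the blow up of $Y$ along $C=C_1\sqcup C_2$, and $-K_Y=2L$ with $L$ nef and big. An entry $(c_1)$ means that $C_2=\emptyset$ and $LC_1=c_1$. An entry $(c_1,c_2)$ means $LC_i=c_i$. A star marks an elliptic curve, and the other curves are rational. To put 4.4, 4.9, 4.12, 5.1, 5.2 in this form we use two standard facts. Blowing up a curve and then an exceptional fibre is the same as blowing up the corresponding point and then the curve. Also, $Q$ blown up at a point is $\p3$ blown up along a conic.

\begin{table}[H]
\centering\small
\begin{tabular}{|l|c|l|}\hline
$Y$&$L^3$&$X$\\ \hline
$V_1$&1&2.1 $(1^*)$\\
$V_2$&2&2.3 $(2^*)$\\
$V_3$&3&2.5 $(3^*)$, 2.11 $(1)$\\
$V_4$&4&2.10 $(4^*)$, 2.16 $(2)$, 2.19 $(1)$\\
$V_5$&5&2.14 $(5^*)$, 2.20 $(3)$, 2.22 $(2)$, 2.26 $(1)$\\
flag threefold&6&3.7 $(6^*)$, 3.13 $(4)$, 3.20 $(2)$, 3.24 $(1)$, 4.7 $(1,1)$\\
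$(\p1)^3$&6&4.1 $(6^*)$, 4.3 $(4)$, 4.6 $(3)$, 4.8 $(2)$, 4.10 $(1)$, 5.3 $(1,1)$\\
$\mathrm{Bl}_{x,y}\p3$&6&4.12 $(0)$, 5.1 $(4,0)$, 5.2 $(2,0)$\\
$\mathrm{Bl}_x\p3$&7&3.11 $(7^*)$, 3.14 $(6^*)$, 3.16 $(5)$, 3.19 $(4)$, 3.23 $(3)$,\\
&&3.26 $(2)$, 3.29 $(1)$, 3.30 $(1)$, 4.4 $(4,1)$, 4.9 $(2,1)$\\
$\p3$&8&2.25 $(8^*)$, 2.28 $(6^*)$, 2.27 $(6)$, 2.30 $(4)$, 2.33 $(2)$,\\
&&3.18 $(4,2)$, 3.25 $(2,2)$\\ \hline
\end{tabular}
\caption{Case 1.}\label{Even}
\end{table}

Let $D_i$ be the exceptional divisor over $C_i$. Take $A=L-D_1$, $B=L-D_2$ and the lines in the ruling of $R=D_1$. Condition \eqref{Van} follows from $h^1(\cO_Y(-L))=0$. We have $\kappa=h^2(\cI_{C_1|Y})=p_a(C_1)$, $n=2L^3-LC$ and
\[
g/2+1=n+(3-\chi(\cO_C))/2 .
\]
So $n+\kappa+1=\lceil g/2\rceil+1$ in every entry. Moreover $2\delta=\deg D_1-\deg D_2$, so $\deg R>\delta$. A del Pezzo fibration contracting our lines factors through $\mathrm{Bl}_{C_2}Y$.

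If $C_2=\emptyset$, then $\delta=c_1+\chi(\cO_C)$, and only $Y=(\p1)^3$ maps onto $\p1$. There the fibres have degree $8-F_iC\ge6\ge\delta$, with equality throughout only for 4.1. For 4.1 the class $B-A=D_1$ is a rigid prime divisor, so $\cE$ is still indecomposable.

If $C_2\neq\emptyset$, then $\delta=c_1-c_2\le2$, except for 4.4 and 5.1, where $\delta=3,4$. In these two cases the only such fibration is given by the planes through the line $C_2$, and its degree on $X$ is $6$, resp. $5$. Lemma \ref{lStab} and Remark \ref{rTau} conclude this case.

\medbreak
\noindent{\it Case 2: other blow ups, using exceptional lines.}
In Table \ref{Exc}, $X$ is the blow up of $Y$ along $C$, with exceptional divisor $D$. The bidegree of $C\subseteq\p1\times\p2$ is $(FC,HC)$. Here and below, the last column is the least $k$ to be realized.

\begin{table}[H]
\centering\footnotesize\setlength{\tabcolsep}{4pt}
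\begin{tabular}{|l|l|l|ccccc|}\hline
$X$&$Y$&$C$&$g$&$n$&$\delta$&$\kappa$&$k\ge$\\ \hline
2.4&$\p3$&degree 9, genus 10&6&3&2&1&5\\
2.9&&degree 7, genus 5&9&5&1&0&6\\
2.12&&degree 6, genus 3&11&6&0&0&7\\
3.6&&line and elliptic quartic&12&7&0&0&7\\ \hline
2.7&$Q$&degree 8, genus 5&8&4&3&1&6\\
2.13&&degree 6, genus 2&11&6&2&0&7\\
2.17&&elliptic quintic&13&7&1&0&8\\
2.21&&rational quartic&15&8&0&0&9\\
3.10&&two conics&14&8&1&0&8\\ \hline
3.3&$\p1\times\p2$&$(4,4)$, genus 3&10&5&4&1&7\\
$X_a$&&$(a,2)$, rational&$21-2a$&$11-a$&$a-1$&0&$12-a$\\
4.5&&$(2,1)$ and $(1,0)$, rational&17&9&1&0&10\\ \hline
\end{tabular}
\caption{Case 2. Here $X_1,\dots,X_5$ are 3.17, 3.15, 3.12, 3.8, 3.5.}\label{Exc}
\end{table}

Take $B=H$ if $Y$ is $\p3$ or $Q$, and $B=F+H$ otherwise, together with the lines in the ruling of $D$. Then $A-B=G-D$, where $G=2H$ if $Y=\p3$ and $G=H$ otherwise. Thus $\kappa=h^1(\cO_C(G))$. For the complete intersections in 2.4, 2.7, 3.3 we have $\cO_C(G)\cong\omega_C$, and elsewhere $\kappa=0$ for degree reasons. For 3.6 and 3.10 we may also take $Z=\emptyset$, because $h^1(\cO_X(A-B))\ge h^0(\cO_C(G))-h^0(\cO_Y(G))=1$. All surfaces in 3.10 have even degree.

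By Remark \ref{rTau}, only the rows with $\delta\ge2$ need a further check. There $C$ is connected and $\deg D\ge14$. A del Pezzo fibration contracting our lines exists only if $Y=\p1\times\p2$, and its degree is $9-FC\ge\delta$. Equality holds only for 3.5, where $B-A=D-H$ is not effective. So Lemma \ref{lStab} applies.

\medbreak
\noindent{\it Case 3: conic bundles.}
In Table \ref{Con}, $\zeta$ is the tautological class of the threefold 3.31, for which $h=2\zeta+F_1+F_2$.

\begin{table}[H]
\centering\footnotesize\setlength{\tabcolsep}{4pt}
\begin{tabular}{|l|l|c|ccccc|}\hline
$X$&description&$A$&$g$&$n$&$\delta$&$\kappa$&$k\ge$\\ \hline
2.2&Remark \ref{rSix}&$F$&4&2&1&1&4\\
2.6&two conic bundles, $h=H_1+H_2$&$H_1$&7&4&0&0&5\\
3.1&Remark \ref{rSix}&$F_1$&7&4&2&1&6\\
3.2&Remark \ref{r32}&$D+F_1$&8&5&2&0&6\\
3.4&Remark \ref{rSix}&$H$&10&6&1&0&7\\ \hline
3.9&Remark \ref{rVer}&$D_0+H$&14&7&4&1&9\\
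3.21&$\p1\times\p2$ blown up in a $(2,1)$ curve&$F+H$&20&10&1&0&11\\
3.22&$\p1\times\p2$ blown up in a $(0,2)$ curve&$F+H$&21&11&1&0&12\\
4.2&3.31 blown up in an elliptic curve, $\zeta C=4$&$\zeta$&15&8&0&0&9\\
4.11&$\p1\times\bF_1$ blown up in the $(-1)$--curve of $\{t\}\times\bF_1$&$F+H$&23&12&2&0&13\\
4.13&$(\p1)^3$ blown up in a $(1,1,3)$ curve&$F_1+F_3$&14&8&1&0&8\\ \hline
3.31&$\bP(\cO\oplus\cO(1,1))$ over $\p1\times\p1$&$\zeta+F_1$&27&14&0&0&15\\ \hline
\end{tabular}
\caption{Case 3.}\label{Con}
\end{table}

In the first block $|B|$ defines a conic bundle with singular fibres, and we use their components. In the second block $X$ is the blow up of a $\p1$--bundle, on whose fibres $A$ has degree $1$, along a curve $C$ which is not a fibre. We use the strict transforms of the fibres meeting $C$. For 3.31 we use the ruling with $F_1\ell=1$ of the section contracted by $|\zeta|$. In each row we get infinitely many disjoint lines with $A\ell=1$.

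For 3.9, the classes $-A$ and $-2A$ come from 2.36. There the first has degree $-1$ on the fibres and the second is the relative canonical class. This gives Condition \eqref{Van} and $\kappa=1$. In the other rows Condition \eqref{Van} follows from the criteria in Construction \ref{con}. For 2.2 and 3.1 we have $\kappa=h^1(\cO_{\p1}(-2))=1$. For 3.2 we have $\kappa=h^2(\cO_X(D-F_2))=0$, because $\cO_X(-F_2)$ and $\cO_D(-1,-3)$ have no cohomology. Elsewhere $A$ is globally generated and $A^2\neq0$.

For 4.13 we may also take $Z=\emptyset$, since $h^1(\cO_X(A-B))=h^2(\cO_X(-2F_1-2F_3))=1$. This threefold contains no plane, because a plane would be contracted to a point of $(\p1)^3$.

Remarks \ref{rSix}--\ref{rVer} give $\tau>\delta$ for 2.2, 3.1, 3.2 and 3.9. Remark \ref{rTau} does the same in the other rows, except for 4.11, where it gives $\tau\ge\delta$. There $B-A$ is the ruling $F'$ of $\bF_1$ minus the exceptional divisor, which is not effective because $F'C=1$. So Lemma \ref{lStab} applies.

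\medbreak
\noindent{\it Case 4: free curves.}
In Table \ref{Free}, Condition \eqref{Van} and $\kappa=0$ follow from the criteria in Construction \ref{con}.

\begin{table}[H]
\centering\footnotesize\setlength{\tabcolsep}{4pt}
\begin{tabular}{|l|l|c|cccc|}\hline
$X$&description&$A$&$g$&$n$&$\delta$&$k\ge$\\ \hline
2.8&double cover of $\mathrm{Bl}_x\p3$, with $H$ coming from $\p2$&$H$&8&4&1&5\\
2.15&$\p3$ blown up in a canonical sextic&$H$&12&6&1&7\\
2.23&$Q$ blown up in an elliptic quartic&$H$&16&8&1&9\\ \hline
2.18&double cover of $\p1\times\p2$, $h=F+2H$&$H$&13&6&4&8\\
2.24&divisor in $\p2\times\p2$, $h=2H_1+H_2$&$H_1$&16&7&6&9\\
2.29&$Q$ blown up in a conic&$H$&21&10&4&12\\
2.31&$Q$ blown up in a line&$H$&24&11&6&13\\
2.34&$\p1\times\p2$&$F+H$&28&13&6&15\\
3.28&$\p1\times\bF_1$&$F+H$&25&12&4&14\\ \hline
\end{tabular}
\caption{Case 4.}\label{Free}
\end{table}

In the first block $B$ is trivial on a quadric surface, so a line in it has $A\ell=1$. There is also a free conic $C$ with $AC=1$. For 2.15 it comes from a general secant of the sextic, and for 2.23 from a general line of $Q$ meeting the quartic. For 2.8, through a general point of $\p3$ there is a line on which the branch quartic is a square, because this imposes two homogeneous equations on the plane of directions. Such a line lifts to a curve $C$ with $BC=1$ and $AC\le1$, and freeness forces $AC=1$. Using conics and at most one line we reach all $k\ge n+1$. All surfaces have even degree, so $\tau>\delta$.

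In the second block there are a free conic and a free cubic of $A$--degree $1$. For 2.29 and 2.31 take lines of $Q$ meeting the centre once or not at all. For 2.34 and 3.28 take the factor $\p1$ and a general line of $\p2$. For 2.18 the conic is a ruling of a general fibre $F$, and for 2.24 it is a fibre of the second projection. In these two cases a general $\Sigma\in|A|$ is a del Pezzo surface of degree $4$, resp. $5$, on which $A$ is a conic class. Any other conic class of $\Sigma$ meeting it once gives the cubic. We reach all $k\ge n+2$. Every del Pezzo fibration on these six threefolds has degree at least $8$, so $\tau>\delta$ by Remark \ref{rTau}.

\medbreak
\noindent{\it Case 5: $X=\p1\times S_d$ with $d\le5$.}
Let $l,e_1,\dots,e_{9-d}$ be the usual basis of $\Pic(S_d)$. Put $j:=3-\lfloor d/2\rfloor$, $\gamma:=l-e_1-\dots-e_j$ and $A:=F+\gamma$. Condition \eqref{Van} holds by the K\"unneth formula, and
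\[
n=d+4,\qquad\delta=2d-4\lfloor d/2\rfloor\in\{0,2\}.
\]
The class $A-B=K_{S_d}+2\gamma$ has $h^2=0$ and $\chi=-j<0$. So with $s\ge0$ lines $\{t\}\times e_1$ we reach all $k\ge d+4$. This is the required range, since $g=3d+1$.

A prime divisor has degree at least $4$, unless it is a fibre $F$, of degree $d$. Hence Lemma \ref{lStab} gives semistability, except when $d=1$ and $s\le1$. In that case its proof shows that we only need the class of Sequence \eqref{seqSerre} to have non--zero pull--back to $\cO_X(-A-F)$, for each fibre $F\supseteq Z$. Multiplication by an equation of $F$ is injective on $H^1(\cO_X(A-B))\ne0$. This settles $s=0$. For $s=1$ there is a single fibre to test, and we add a suitable element of $H^1(\cO_X(A-B))$ to the class. Finally $B-A$ is a class of anticanonical degree at most $1$ on $S_d$. So it is not a sum of two non--zero effective classes, and $\cE$ is indecomposable as in Lemma \ref{lStab}.

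\medbreak
\noindent{\it Case 6: the threefold 2.36.}
First take $A=D_0+2H$, so that $n=15$, $\delta=6$ and $\kappa=0$. With $s\ge1$ fibres we get all odd $k\ge17$, and $\tau\ge12$ by Remark \ref{rVer}.

Next take $A=D_0+H$, so that $n=11$ and $\delta=18$. As for 3.9, Condition \eqref{Van} holds and $\kappa=1$. Let $Z$ consist of a line $C_0$ of the plane given by a section disjoint from $D_0$, so that $hC_0=5$, and of $r\ge2$ general fibres. The space $H^1(\cO_X(-2A))=H^1(\omega_{X/\p2})$ maps isomorphically onto $H^1(\omega_C)$ for each fibre $C$. So $\partial$ has at least two non--zero coefficients, and we get all even $k=16+2r\ge20$. By Remark \ref{rVer}, an effective divisor of degree at most $18$ has at most one component besides $D_0$, and this lies in $|H|$. Such a divisor cannot contain $Z$, hence $\tau>\delta$.
\end{proof}

\begin{remark}\label{rStable}
The proof gives $\tau>\delta>0$, hence $\mu$--stable bundles for all the values of $k$ in Theorem \ref{tOrd}, unless $X$ is one of 2.6, 2.12, 2.21, 3.5, 3.6, 3.17, 3.25, 3.31, 4.1, 4.2, 4.7, 4.11, 5.3, or $\p1\times S_d$ with $d\in\{1,2,4\}$.
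\end{remark}

\end{document}
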